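\documentclass[a4paper,english]{lipics-v2016}

\usepackage{hyperref}

\title{Selecting the $K$ Best Solutions of MSO Problems in Square-Root Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Oh}{\mathcal O}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\maketitle

\begin{abstract}
We show that the $k$ best solutions of a monadic second-order optimization problem on a graph of size $n$ and bounded treewidth can be selected without visiting them one by one. For $k\ge 4n$, a deterministic algorithm finds the $k$-th best solution, and a circuit of unions and products that represents exactly the $k$ best solutions, in time and space $\sqrt{nk}\cdot 2^{\Oh((\log\log(k/n))^2)}$. The $k$ values can then be listed in constant time each, which improves the $\Oh(n+k\log n)$ bound of Eppstein and Kurz to $\Oh(n+k)$. For $k\le n^{\log n}$ we prove a matching unconditional lower bound, including the subpolynomial factor: already on trees, a circuit for the $k$ best solutions may need $\sqrt{nk}\cdot 2^{\Omega((\log\log(k/n))^2)}$ gates.
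\end{abstract}

\section{Introduction}

In a \emph{$k$-best problem} we are asked for the $k$ cheapest feasible solutions of an optimization problem. The classical example is that of the $k$ shortest paths, which can be found in constant time per path after preprocessing if the paths may repeat vertices~\cite{Epp98}. Eppstein and Kurz~\cite{EK17} proved a metatheorem for such problems on graphs of bounded treewidth. If the feasible solutions are described by a formula of monadic second-order logic (MSO) with free set variables, and the cost of a solution is the sum of the costs of its vertices and edges, then the values of the $k$ best solutions on a graph of size $n$ can be computed in $\Oh(n+k\log n)$ time and space. This covers simple paths, spanning trees, matchings and traveling salesperson tours.

The question has since been studied in database theory under the name of \emph{ranked enumeration}. Bourhis et al.~\cite{BGJR21} obtained linear preprocessing and logarithmic delay on words, with improvements by Gawrychowski et al.~\cite{GMS24}. Amarilli et al.~\cite{ABCM24} list the $k$ best answers on trees in time $\Oh(n+k\log k)$ when all free variables are first-order. All of these algorithms reach the $k$-th solution by producing the $k-1$ solutions before it. For some particular families of solutions this is known to be unnecessary. Frederickson and Johnson~\cite{FJ82} select from a sumset $X+Y$ without listing it, and Carmeli et al.~\cite{CTGKR21} extend this to a class of conjunctive queries. The meet-in-the-middle method of Horowitz and Sahni~\cite{HS74} searches all $2^n$ subset sums in about $2^{n/2}$ steps. These methods rely on one fixed way of cutting every solution into two halves.

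In this paper we show that a square-root speedup is available for every MSO problem on graphs of bounded treewidth, measured in terms of $k$ and not of the total number of solutions. Let $x=\max\{4,\lceil k/n\rceil\}$. In deterministic time and space
\[
  n\sqrt x\cdot 2^{\Oh((\log\log x)^2)}
\]
we find the $k$-th best solution and a representation of exactly the $k$ best solutions (Theorem~\ref{thm:main}). The costs may be arbitrary real numbers. This bound is always $\Oh(n+k)$, and it is $o(k)$ as soon as $k/n\to\infty$. For instance, the $n^3$-th shortest simple path between two vertices is found in time $n^{2+o(1)}$. From the representation, the $k$ values can be listed, unsorted, in constant time each. The task considered by Eppstein and Kurz therefore takes optimal time $\Oh(n+k)$, and only $nx^{1/2+o(1)}$ space.

The representation is a circuit of unions and products, the usual form in which a dynamic program describes a set of solutions. One might expect the right bound for it to be $\Oh(n+\sqrt{nk})$. This is false, even up to polylogarithmic factors. For a fixed problem on trees and all $k\le n^{\log n}$ with $k/n$ sufficiently large, a circuit for the $k$ best solutions may need $n\sqrt x\cdot2^{\Omega((\log\log x)^2)}$ gates (Theorem~\ref{thm:lower}). In this range our algorithm is thus optimal up to the constant in the exponent of the last factor. The lower bound concerns the representation. We do not prove one for computing the $k$-th value alone, and recent algorithms for 3SUM and Subset Sum~\cite{AV26,LY26} show that meet-in-the-middle can be beaten for related decision problems.

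Our method has three parts. First, we eliminate the costs, by turning a shallow circuit into a slightly larger one that has at most $2K$ solutions, among them the $K$ best. We round partial solutions by their ranks, an idea from approximate counting of knapsack solutions~\cite{GKMSVV11} that has also been used for approximate quantiles of joins~\cite{TCGKR23}. We measure the error in the exponent of the rank, so that it accumulates with the depth of the circuit and not with its size. Second, we cut each remaining solution into two balanced halves by following a heavy path, much as in the depth reduction of arithmetic circuits~\cite{VSBR83}. Third, we reduce the problem in linear time to subcircuits of depth $\Oh(\log x)$, so that the overhead of the first two parts depends only on $k/n$.

\section{Preliminaries}

This section fixes our notation and collects the standard tools that we need.

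A problem in the class LinCMS~\cite{EK17} is given by a fixed formula of counting MSO with free variables $X_1,X_2,\dots$ for sets of vertices or edges. Its input is a labeled graph $G$ with a real cost for each \emph{element}, that is, for each pair $(i,y)$ where $y$ is a vertex or edge that may belong to $X_i$. We regard a solution $S$ as a set of elements, and write $c(S)$ for the sum of their costs. The \emph{size} $n$ of $G$ is its number of vertices and edges. A set of \emph{$k$ best solutions} consists of $k$ feasible solutions such that no other feasible solution is cheaper than one of them, or of all feasible solutions if there are fewer than $k$.

We use a RAM with words of $\Theta(\log(n+k))$ bits, on which costs can be added and compared in constant time. Hidden constants depend on the formula and on the treewidth. Logarithms are binary, and $y_+=\max\{y,0\}$.

\subsection{Circuits of solutions}

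If every member of a family of sets $A$ is disjoint from every member of a family $B$, we write $A\otimes B=\{a\cup b\mid a\in A,\ b\in B\}$. A \emph{circuit} is a directed acyclic graph of \emph{gates}, all reachable from a root, in which each gate $g$ has a nonempty family $F(g)$ of sets:
\begin{itemize}
\item the family of an \emph{input gate} consists of one set, with at most one element;
\item a \emph{union gate} has one or two children, and its family is the union of theirs;
\item a \emph{product gate} has two children $g_1,g_2$, and its family is $F(g_1)\otimes F(g_2)$, which must be defined.
\end{itemize}
The circuit \emph{represents} the family of its root. It is \emph{unambiguous} if all unions are disjoint. These are the DNNFs and d-DNNFs of knowledge compilation, in the zero-suppressed semantics of~\cite{ABJM17}. A member of $F(g)$ has a \emph{derivation}, which starts at $g$ and continues to one child at each union gate and to both children at each product gate. The subset derived below a gate of the derivation is the \emph{part} at that gate. The \emph{ancestors} of $g$ are the gates from which $g$ is reachable, including $g$. We write $m_g$ for the number of gates reachable from $g$.

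All circuits built by our algorithm are unambiguous, so their derivations are unique. We store a set as a \emph{record} that contains its cost and either nothing, or one element, or pointers to the records of two disjoint nonempty sets. A disjoint union then takes constant time, and a set can be written out in time linear in its size. In intermediate circuits we allow an input gate to hold an arbitrary record.

\subsection{Layered circuits}

We need a shallow circuit whose levels shrink geometrically. We obtain it from the tree automaton of Courcelle's theorem by the clustering used in Frederickson's topology trees~\cite{Fre97}.

\begin{lemma}
\label{lem:layered}
There is a constant $\sigma>1$ such that, in time $\Oh(n)$, we can either report that there is no feasible solution or construct an unambiguous circuit for the feasible solutions with the following properties. The gates lie on levels $0,\dots,H$, the input gates are those on level $0$, the root is on level $H$, and every edge descends one level. Level $h$ has $\Oh(n/\sigma^{8h})$ gates. Every gate has $\Oh(1)$ ancestors on each level.
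\end{lemma}
\begin{proof}
By~\cite{ALS91,Bod96,CM93} we can compute in linear time a labeled binary tree of size $\Oh(n)$, in which every vertex and edge of $G$ has its own leaf, such that a fixed deterministic bottom-up automaton accepts exactly those markings of the leaves that encode feasible solutions.

In a tree with $t\ge2$ nodes and maximum degree at most three, at least $t/4$ edges have an endpoint of degree at most two. A maximal matching among these edges has size at least $t/16$, and contracting it keeps all degrees at most three. We repeat this until one node remains. After $i$ rounds there are $\Oh((15/16)^in)$ nodes, each a connected \emph{cluster} of the original tree with at most three boundary edges.

Fix a cluster and a state for each of its boundary edges. Consider the markings of the cluster on which the automaton, given the states on the lower boundary edges, produces the state on the upper one (or accepts, if the cluster contains the root). For a single node, this family has constant size. For a merged cluster it is a union, over the states on the contracted edge, of products of two such families. The union is disjoint because the automaton is deterministic. Each round therefore needs $\Oh(1)$ gates per cluster, which we pad with unary union gates to a fixed number of levels. We delete empty and unreachable gates. The ancestors of a gate belong to clusters that contain its own cluster, and there is one of these per round.
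\end{proof}

We call this the \emph{layered circuit}. A gate $g$ on level $h$ has $m_g<2^{h+1}$, and the numbers $m_g$ on any one level sum to $\Oh(n)$.

\subsection{Sorted prefixes}

In an unambiguous circuit we order each $F(g)$ by cost. At a union gate, ties are broken by the child that contains the member and then by the order of that child. At a product gate, they are broken by the order of the first parts and then by that of the second parts. We denote the resulting total order by $\preceq$ and the position of $z$ in it by $\rank(z)$. Replacing a part by an earlier member of the same gate gives an earlier set. We write $F_{\le j}(g)$ for the members of rank at most $j$, and $F_{>j}(g)$ for the others.

We view the members of a product gate as the cells $(i,i')$ of a grid, indexed by the ranks of their two parts. Then $F_{\le j}(g)$ is a Young diagram: it is closed under decreasing either index. For both kinds of gate, the parts of $F_{\le j}(g)$ at a child form a prefix of the family of that child. We call its length the \emph{projection} of $j$ to the child. The projections $j_1,j_2$ satisfy
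\begin{equation}
\label{eq:proj}
(j_1-1)_++(j_2-1)_+\le(j-1)_+ .
\end{equation}

Short prefixes can be computed by the lazy algorithm of Huang and Chiang~\cite{HC05}.

\begin{lemma}
\label{lem:prefix}
After $\Oh(n)$ preprocessing of the layered circuit, the members of $F_{\le j}(g)$ for a gate $g$ on level $h$ can be listed in order, with the ranks of their parts at the children of $g$, in time $\Oh((h+1)j\log(j+1))$.
\end{lemma}
\begin{proof}
Precompute the first two members of every gate, and compute and store further members on demand. A union gate merges the lists of its children. A product gate keeps a priority queue of cells. If the last cell extracted was $(i,i')$, then before the next extraction it inserts $(i,i'+1)$, and also $(i+1,1)$ if $i'=1$. In both cases a new member of rank at most $j$ requires at most one new member of one child, again of rank at most $j$. It therefore costs $\Oh(\log(j+1))$ time on each level.
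\end{proof}

\subsection{Segments and pruning}

A \emph{segment} is a family $\{a\}\otimes I$, where $I$ is an interval of a stored array of records sorted by cost. It is described by $\Oh(1)$ words, and many segments may share one array. A segment is a sorted list with constant-time access, so the following result applies to segments.

\begin{lemma}[Frederickson, Johnson~\cite{FJ82}; see also~\cite{KKZZ19}]
\label{lem:fj}
Given $r$ sorted lists with constant-time access and at least $k$ entries in total, we can find prefixes of them that together consist of $k$ smallest entries in time $\Oh(r\log(2+k/r))$.
\end{lemma}

A family of feasible solutions is \emph{sufficient} if it contains a set of $k$ best solutions. Our goal is a sufficient family that is a disjoint union of few segments. We discard solutions only in the following way. For families $Y\subseteq X$, a \emph{certificate} is a pair $(\theta,w)$ such that $Y$ has at least $w$ members of cost at most $\theta$, and every member of $X\setminus Y$ has cost at least $\theta$.

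\begin{lemma}
\label{lem:prune}
Let $X_1,\dots,X_r$ be disjoint subfamilies of a sufficient family, and let $Y_i\subseteq X_i$ have certificate $(\theta_i,w_i)$. In time $\Oh(r)$ we can choose a set of \emph{surviving} indices, whose weights $w_i$ sum to less than $k$, such that replacing every other $X_i$ by $Y_i$ leaves the family sufficient.
\end{lemma}
\begin{proof}
By weighted selection, find the longest prefix of the indices, in order of $\theta_i$, that has total weight less than $k$. If it contains all indices, nothing is discarded. Otherwise, let $i$ be the next index. We keep at least $k$ solutions of cost at most $\theta_i$, and every discarded solution has cost at least $\theta_i$.
\end{proof}

We call this operation \emph{pruning}, and say that the non-survivors \emph{retire}. If we know that $X_i=Y_i$, then $X_i$ retires without a certificate.

\section{The best solutions of a single gate}
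\label{sec:single}

In this section we cover the $K$ best members of a circuit by few segments. The overhead depends on $K$ and on an upper bound $\Gamma\ge2$ for the number of ancestors of a gate. Note that every path then has at most $\Gamma$ gates, and that the numbers $m_f$ of the gates $f$ reachable from $g$ sum to at most $\Gamma m_g$.

We first remove the costs from the problem. Let $K\ge4$ be a power of two and let $\delta=1/(4\Gamma\log K)$. Working bottom-up, we define for each gate $g$ a family $U(g)\subseteq F(g)$ and a map $\pi_g\colon U(g)\to F(g)$ with $\pi_g(a)\preceq a$. The values of $\pi_g$ are called \emph{leaders}, and its fibers \emph{classes}. We store only the sorted leaders and the sizes of their classes.

At an input gate, $U(g)=F(g)$ and $\pi_g$ is the identity. At any other gate, let $U^\circ$ be the union or product of the families $U(g_i)$ of the children, and let $\pi^\circ$ be the map on $U^\circ$ that replaces each part at a child by its leader. For $z\in F(g)$, put
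\[
M^\circ(z)=|\{a\in U^\circ\mid\pi^\circ(a)\preceq z\}| .
\]
Sort the values of $\pi^\circ$, and discard those values $z$ with $M^\circ(z)>2K$ together with their fibers. What remains of $U^\circ$ is $U(g)$. Scan the remaining values in order. The first is a leader, and a later value $z$ is a leader if $M^\circ(z)>(1+\delta)M^\circ(z')$ for the preceding leader $z'$. Finally, $\pi_g(a)$ is the last leader that is $\preceq\pi^\circ(a)$.

\begin{lemma}
\label{lem:round}
Let an unambiguous circuit with $m$ gates, each with at most $\Gamma$ ancestors, represent a family $F$. In time $m(\Gamma\log K)^{\Oh(1)}$ we can construct an unambiguous circuit for a family $U\subseteq F$ with $|U|\le2K$, in which each gate has $(\Gamma\log K)^{\Oh(1)}$ ancestors. In addition, we either learn that $U=F$ or obtain a certificate $(\theta,K/2)$ for $U\subseteq F$.
\end{lemma}
\begin{proof}
Each gate has at most $W=\Oh(\delta^{-1}\log K)$ leaders. Every class is a disjoint union of classes of the children, or of products of two such classes. We use balanced trees of union gates for these unions, and one more for the family $U=U(g)$ of the root $g$. This replaces each gate by $\Oh(W^2)$ gates, which gives the bounds on time and ancestors. By construction, $|U|\le2K$.

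Let $M_g(z)=|\{a\in U(g)\mid\pi_g(a)\preceq z\}|$. Let $p_g=(1+2\delta)^t$, where $t$ is the length of a longest path starting at $g$. Since $p_g\le e^{2\delta\Gamma}\le1+1/\log K$, we have $r^{p_g}\le2r$ for $1\le r\le K$. We claim that
\begin{equation}
\label{eq:round}
F_{\le K}(g)\subseteq U(g),\qquad M_g(z)\le\rank(z)^{p_g}\quad\text{for all }z\in F(g).
\end{equation}
This is clear at input gates. At another gate, let $p$ be the largest exponent of a child. We first show that $M^\circ(z)\le\rank(z)^p$. At a union gate this follows from $r_1^p+r_2^p\le(r_1+r_2)^p$. At a product gate, let $f_1\ge f_2\ge\cdots$ be the row lengths of the diagram of cells $\preceq z$, and let $s_i=f_1+\dots+f_i$. At most $i^p$ members of $U(g_1)$ have a leader of rank at most $i$, and at most $f_i^p$ members of $U(g_2)$ have a leader of rank at most $f_i$. Summation by parts gives
\[
M^\circ(z)\le\sum_i\bigl(i^p-(i-1)^p\bigr)f_i^p\le\sum_i\bigl(s_i^p-s_{i-1}^p\bigr)=\rank(z)^p .
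\]
The second inequality holds because $(y+f_i)^p-y^p$ is nondecreasing in $y\ge0$ and $(i-1)f_i\le s_{i-1}$.

If $z'$ is the last leader that is $\preceq z$, then $M_g(z)\le(1+\delta)M^\circ(z')\le(1+\delta)M^\circ(z)$. If there is no such leader, then $M_g(z)=0$. Every integer $y\ge1$ satisfies $\lfloor(1+\delta)y\rfloor\le y^{1+2\delta}$, so the second part of~\eqref{eq:round} follows. A member $a$ of rank at most $K$ has parts of rank at most $K$, so it lies in $U^\circ$. It is not discarded, because $M^\circ(\pi^\circ(a))\le K^p\le2K$. This proves the claim.

Now let $g$ be the root. If $|U|<K$, then $U=F$ by~\eqref{eq:round}. Otherwise, let $z$ be the first leader with $M_g(z)\ge K$. Then $\rank(z)\le K$, since otherwise the first $K$ members of $F$ would all have leaders before $z$. Hence $K\le M_g(z)\le2\rank(z)$, and all members $\preceq z$ lie in $U$. So $(c(z),K/2)$ is a certificate.
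\end{proof}

Next we partition the whole family of a circuit into segments. Write $N_f=|F(f)|$. All edges leaving a union gate are \emph{heavy}. At a product gate, the edge to the child with the larger family is heavy, with ties going to the first child. For a heavy edge $e=(f,f')$, let $L_e$ be the family of the other child if $f$ is a product gate, and $L_e=\{\emptyset\}$ otherwise. In both cases $|L_e|\le N_{f'}$. The derivation of a member of $F(g)$ contains exactly one path of heavy edges from $g$ to an input gate.

The recursive procedure $\textsc{Split}(A,B,g)$ receives two explicit lists of records and partitions $A\otimes B\otimes F(g)$. We name the lists so that $|A|\ge|B|$.

If $|B|N_g\le m_g|A|$, the procedure lists $B\otimes F(g)$. It sorts the shorter of the lists $A$ and $B\otimes F(g)$, and outputs one segment for each member of the other.

Otherwise, call a gate $f$ \emph{big} if it is reachable from $g$ by heavy edges and $N_f>\sqrt{N_g}$. Then $g$ is big, and no input gate is. For the big gates we compute, top-down, the lists
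\[
D_g=\{\emptyset\},\qquad D_{f'}=\bigcup_{e=(f,f')\text{ heavy},\ f\text{ big}}D_f\otimes L_e .
\]
An \emph{exit} is a heavy edge $e=(f,f')$ such that $f$ is big and $f'$ is not. Every heavy path from $g$ to an input gate has exactly one exit. As derivations are unique, $F(g)$ is the disjoint union of the families $D_f\otimes L_e\otimes F(f')$ over all exits. For each exit we form $B_e=B\otimes D_f$, multiply the shorter of $A$ and $B_e$ by $L_e$, and recurse on the two resulting lists and $f'$.

\begin{lemma}
\label{lem:split}
Let an unambiguous circuit with $m$ gates, each with at most $\Gamma$ ancestors, represent a family $U$ with $|U|\le N$, where $N\ge4$. Given a nonempty list $A_0$ for which $A_0\otimes U$ is defined, we can partition $A_0\otimes U$ into segments in time
\[
\Oh(\Gamma m+|A_0|)+\Gamma^{\Oh(\log\log N)}\sqrt{m|A_0|N}.
\]
\end{lemma}
\begin{proof}
In time $\Oh(\Gamma m)$ we compute all $N_f$ and $m_f$, and a record for every gate with $N_f=1$. After that, any $F(f)$ can be listed in time $\Oh(\Gamma N_f)$ by recursing into the children that have more than one member: by~\eqref{eq:proj}, the values $N_{f'}-1$ at one depth of this recursion sum to less than $N_f$. We call \textsc{Split} with $A_0$, $\{\emptyset\}$ and the root.

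Let $V=|A||B|N_g$ be the \emph{volume} of a call. In the first case of the procedure, $|B|N_g\le\sqrt{m_gV}$, so the listing takes time $\Oh(\Gamma\sqrt{m_gV})$. One of the two final lists does not have $A_0$ as a factor and so has length at most $N$. Sorting therefore takes time $\Oh(\sqrt V\log N)$. The remaining time $\Oh(|A|)$ is charged to the calling procedure, or to $|A_0|$ in the initial call.

In the second case, $m_g\le m_g|A|\le\sqrt{m_gV}$. For a big gate $f$, the number of members of $F(g)$ whose heavy path visits $f$ is $|D_f|N_f$. Hence $\sum_f|D_f|N_f\le\Gamma N_g$, and $\sum_f|D_f|\le\Gamma\sqrt{N_g}$. There are at most $2m_g$ exits, and the volumes $V_e=|A||B_e||L_e|N_{f'}$ of the recursive calls sum to $V$. So, summing over exits,
\begin{gather*}
\sum_e|A|\le2\sqrt{m_gV},\qquad \sum_e|B_e|\le2\Gamma|B|\sqrt{N_g}\le2\Gamma\sqrt V,\\
\sum_e\min\{|A|,|B_e|\}\,|L_e|\le\sum_e\sqrt{V_e}\le\sqrt{2m_gV}.
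\end{gather*}
These sums bound the lengths of all lists that are passed on. Including the time to list the families $L_e$, the call spends $\Oh(\Gamma^2\sqrt{m_gV})$ time outside its recursive calls.

The volumes of the calls at recursion depth $i$ sum to at most $|A_0|N$, and their values $m_g$ sum to at most $(2\Gamma)^im$. By the Cauchy--Schwarz inequality, their values $\sqrt{m_gV}$ sum to at most $(2\Gamma)^{i/2}\sqrt{m|A_0|N}$. Since $N_{f'}\le\sqrt{N_g}$ at each exit, the depth is at most $\log\log N+1$.
\end{proof}

We will apply these two lemmas to families from which a prefix has been removed, so we also need circuits for such families.

\begin{lemma}
\label{lem:suffix}
Let $g$ be a gate on level $h$ of the layered circuit, let $F_{>J}(g)\ne\emptyset$, and let $\ell=h+\log(J+4)$. In time $(m_g+J)\ell^{\Oh(1)}$ we can construct an unambiguous circuit for $F_{>J}(g)$ in which each gate has $\Oh(\ell)$ ancestors.
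\end{lemma}
\begin{proof}
We work in the subcircuit rooted at $g$. Let $j_g=J$, and for every other gate $f$ let $j_f$ be the largest projection to $f$ of the values of its parents. By~\eqref{eq:proj}, the numbers $(j_f-1)_+$ sum to at most $J$ on each level, so $\sum_fj_f\le m_g+(h+1)J$. List the families $P_f=F_{\le j_f}(f)$ by Lemma~\ref{lem:prefix}, and let $R_f=F_{>j_f}(f)$. At an input gate, $R_f$ is $F(f)$ or empty. At a union gate, $R_f$ is the disjoint union of $R_{f_1}$, $R_{f_2}$ and the explicit list $(P_{f_1}\cup P_{f_2})\setminus P_f$. At a product gate it is the disjoint union of
\[
R_{f_1}\otimes R_{f_2},\qquad P_{f_1}\otimes R_{f_2},\qquad R_{f_1}\otimes P_{f_2},\qquad(P_{f_1}\otimes P_{f_2})\setminus P_f .
\]
Each row of the last family is a suffix of $P_{f_2}$, which we divide into $\Oh(\ell)$ dyadic intervals. Grouping by interval expresses this family as a disjoint union of products of two explicit lists, of total length $\Oh((j_{f_1}+j_{f_2})\ell)$.

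We represent every occurrence of an explicit list by its own balanced tree of union gates over new input gates, balance the other unions as well, and delete empty and unreachable gates. Since every original gate has $\Oh(1)$ parents and $\Oh(h+1)$ ancestors, the bounds follow.
\end{proof}

\section{Localizing the selection}
\label{sec:local}

Applied to the root of the layered circuit, the previous section has an overhead that depends on $n$ and $k$ separately. We now make it depend only on $x=\max\{4,\lceil k/n\rceil\}$. A family that is sufficient for $nx$ is also sufficient for $k$, so until the final selection we assume that $k=nx$.

A \emph{subproblem} $(a,g,j)$ stands for the family $\{a\}\otimes F_{>j}(g)$, and we call $j$ its \emph{offset}. We maintain a sufficient family as a disjoint union of segments and of subproblems whose gates lie on one level $h$. Initially there is a single subproblem, with $a=\emptyset$, the root, and offset $0$. Let
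\[
h_0=\min\{H,\lceil2\log_\sigma x\rceil\}.
\]
For $h=H,\dots,h_0$ we perform the following three steps, omitting the third when $h=h_0$.

\emph{Aligning.} For each gate $g$ that has subproblems, let $J_g$ be their largest offset, and let $w_g$ be the least power of two that is at least $J_g+4\sigma^{4h}$. Compute $F_{\le J_g+w_g}(g)$ by Lemma~\ref{lem:prefix}. Raise all offsets at $g$ to $J_g$, by splitting one segment off each subproblem.

\emph{Pruning.} For a subproblem $(a,g,J_g)$, let $Y$ be the segment of its first $w_g$ members. Either $Y$ is the whole subproblem, or the cost of its last member and the weight $w_g$ form a certificate. Apply Lemma~\ref{lem:prune}. The retired subproblems become segments.

\emph{Descending.} A survivor at a union gate is replaced by one subproblem for each child, with the projection of $J_g$ as its offset. The survivors at product gates are handled in rounds $r=1,2,\dots$. In round $r$, a subproblem $(a,g,J_g)$ uses the parameter $d=2^r\lceil\sqrt{w_g}\rceil$. We compute the first $d$ members $a_1,a_2,\dots$ and $b_1,b_2,\dots$ of the two children $g_1,g_2$. Let $Y$ consist of the cells $(i,i')$ of the subproblem with $\min\{i,i'\}\le d$. If a child has fewer than $d$ members, then $Y$ is the whole subproblem. Otherwise $(c(a\cup a_d\cup b_d),\,d^2/2)$ is a certificate, because $J_g\le d^2/4$. We prune, and the survivors enter the next round. For a retired subproblem, we cut $Y$ along the diagonal into the subproblems
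\[
\bigl(a\cup a_i,\ g_2,\ \max\{i-1,u_i\}\bigr)\qquad\text{and}\qquad\bigl(a\cup b_i,\ g_1,\ \max\{i,v_i\}\bigr),
\]
for those $i\le d$ for which $a_i$, respectively $b_i$, exists. Here $u_i$ and $v_i$ are the lengths of row $i$ and column $i$ of the diagram $F_{\le J_g}(g)$, which we compute once per gate. The rounds end, because a subproblem with $d^2/2\ge k$ cannot survive.

\begin{lemma}
\label{lem:descent}
These steps take $\Oh(n)$ time in total. They leave $\Oh(n)$ subproblems on level $h_0$, and the gates of these subproblems satisfy $\sum_gJ_g^{3/2}=\Oh(n)$.
\end{lemma}
\begin{proof}
Level $H$ is nonempty, so $\sigma^{8H}=\Oh(n)$. If $h_0=H$, there is only one subproblem, with offset $0$, and the time is $\Oh((H+1)^2\sigma^{4H})=\Oh(n)$. So assume that $h_0<H$.

Consider the descending step on level $h$. The weights $w_g$ of the subproblems entering it sum to less than $k$, so there are at most $k/\sigma^{4h}$ of them. In every round the participating subproblems satisfy $\sum d^2=\Oh(k)$, by the preceding application of Lemma~\ref{lem:prune}. In round $r$ we also have $d\ge2^r\sigma^{2h}$. Summing over all rounds and subproblems, we get
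\[
\sum d^{3/2}=\Oh\Bigl(\sum_{r\ge1}\frac{k}{2^{r/2}\sigma^h}\Bigr)=\Oh(k/\sigma^h).
\]
Thus the step creates $\Oh(k/\sigma^h)$ subproblems, and by Lemma~\ref{lem:prefix} its rounds take time $\Oh((h+1)k/\sigma^h)$.

Let $\Phi_h=\sum_g(J_g-1)_+^{3/2}$, summed over the gates on level $h$ that receive subproblems. Every new offset is bounded by a projection of some $J_g$, or by the parameter $d$ of the subproblem that created it. By~\eqref{eq:proj} and the superadditivity of $y^{3/2}$,
\[
\Phi_{h-1}\le\Phi_h+2\sum d^{3/2}\le\Phi_h+\Oh(k/\sigma^h).
\]
Since $\Phi_H=0$, we have $\Phi_h=\Oh(k/\sigma^h)$. Level $h$ receives $\Oh(k/\sigma^h)$ subproblems, so also $\sum_gJ_g^{3/2}=\Oh(k/\sigma^h)$. The prefixes for the aligning step are computed in time
\[
\Oh\Bigl((h+1)^2\sum_g\bigl(J_g^{3/2}+\sigma^{4h}\bigr)\Bigr)=\Oh\bigl((h+1)^2k/\sigma^h\bigr),
\]
because the level has $\Oh(n/\sigma^{8h})$ gates. This bound covers all other work on the level. Since $\sigma^{h_0}\ge x^2$, its sum over $h\ge h_0$ is $\Oh(k\log^2x/x^2)=\Oh(n)$.
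\end{proof}

We finish the remaining subproblems in rounds $K=4,8,16,\dots$. A subproblem at gate $g$ becomes \emph{active} in round $K=w_g$. In each round, for every gate $g$ with active subproblems, we build a circuit for $F_{>J_g}(g)$ by Lemma~\ref{lem:suffix} and apply Lemma~\ref{lem:round} to it with parameter $K$. This gives a family $U_g$ which either equals $F_{>J_g}(g)$ or has a certificate $(\theta_g,K/2)$. We prune the active subproblems $(a,g,J_g)$, using $Y=\{a\}\otimes U_g$ and the certificates $(c(a)+\theta_g,K/2)$. Let $A_g$ be the list of the sets $a$ of the subproblems that retire at $g$. If it is nonempty, we partition $A_g\otimes U_g$ into segments by Lemma~\ref{lem:split}. No subproblem remains after the first round with $K\ge2k$.

\begin{lemma}
\label{lem:bottom}
These rounds take time $\sqrt{nk}\cdot2^{\Oh((\log\log x)^2)}$ in total.
\end{lemma}
\begin{proof}
At most $k/K$ subproblems become active in round $K$, and at most $4k/K$ survive from the previous round. So at most $5k/K$ subproblems are active, and also at most $\Oh(n)$. Summed over all rounds, their number is $\Oh(n\log x)$.

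Let $\Sigma_K=\sum_g(m_g+J_g)$, summed over the gates with active subproblems in round $K$. By Lemmas~\ref{lem:layered} and~\ref{lem:descent}, $\Sigma_K=\Oh(n)$. Moreover $2^{h_0}=x^{\Oh(1)}$, so H\"older's inequality gives, for some constant $\kappa\ge1$,
\[
\Sigma_K\le\frac{5k}{K}\,2^{h_0+1}+\Bigl(\frac{5k}{K}\Bigr)^{1/3}\Bigl(\sum_gJ_g^{3/2}\Bigr)^{2/3}=\Oh\bigl(nx^\kappa K^{-1/3}\bigr).
\]

For these gates $K\ge w_g$, so $h_0+\log(J_g+4)=\Oh(\log K)$. The circuit for $U_g$ is therefore built in time $(m_g+J_g)\log^{\Oh(1)}K$, and its gates have $\log^{\Oh(1)}K$ ancestors. We have $|U_g|\le2K$ and $\sum_g|A_g|K\le5k$. By Lemma~\ref{lem:split} and the Cauchy--Schwarz inequality, round $K$ takes constant time per active subproblem, plus
\[
2^{\Oh((\log\log K)^2)}\bigl(\Sigma_K+\sqrt{k\Sigma_K}\bigr)=2^{\Oh((\log\log K)^2)}\sqrt{k\Sigma_K}.
\]
There are $\Oh(\log x)$ rounds with $K\le x^{6\kappa}$, and together they meet the claimed bound. In the later rounds $\Sigma_K=\Oh(nK^{-1/6})$. They take time $\Oh(\sqrt{nk})$ in total, because the sum of $2^{\Oh((\log\log K)^2)}K^{-1/12}$ over the powers of two converges.
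\end{proof}

This brings us to the main theorem.

\begin{theorem}
\label{thm:main}
Fix a LinCMS problem and a bound on the treewidth. Given a graph of size $n$ and a number $k$, let $x=\max\{4,\lceil k/n\rceil\}$. In deterministic time and space
\[
n\sqrt x\cdot2^{\Oh((\log\log x)^2)}
\]
we can compute a set of $k$ best solutions, represented both as a disjoint union of segments and as an unambiguous circuit. Within the same bound we obtain a $k$-th best solution and its cost, if there is one.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:layered}, \ref{lem:descent} and~\ref{lem:bottom} produce a sufficient family as a disjoint union of segments. If it has more than $k$ members, for the original value of $k$, we shorten the segments by Lemma~\ref{lem:fj}. This increases the time bound by a factor $\Oh(\log x)$. The most expensive of the last members of the segments is a $k$-th best solution.

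To obtain the circuit, turn every record into an input gate or a product gate. Halve each sorted array $B$ recursively, and build union gates for all prefixes and suffixes of the pieces. This takes $\Oh(|B|\log(|B|+1))$ gates, and we have already allowed that much time for producing $B$ in sorted order. Every interval of $B$ is a disjoint union of at most two of these prefixes and suffixes. Each segment therefore needs only $\Oh(1)$ further gates.
\end{proof}

The bound of the theorem is $\Oh(nx)=\Oh(n+k)$, so scanning the segments gives the following.

\begin{corollary}
For every LinCMS problem on graphs of bounded treewidth, the values of the $k$ best solutions can be listed in time $\Oh(n+k)$ with working space $nx^{1/2+o(1)}$. Each listed solution can be written out in time linear in its size. In particular, this holds for the $k$ shortest simple paths between two vertices of a directed graph of bounded treewidth.
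\end{corollary}

If sorted output is wanted, merging the segments with a priority queue provides it in the same space and $\Oh(\log(k+1))$ time per solution.

\section{The size of the representation}
\label{sec:lower}

We now show that the circuit of Theorem~\ref{thm:main} cannot be made substantially smaller, even if it is allowed to be ambiguous. We first construct a tree whose solutions cannot be cut into two halves that both have many completions. Random costs then prevent a circuit from using one gate for many solutions of cost exactly equal to the threshold. The idea of restricting attention to these solutions appears in de Colnet's lower bound for pseudo-Boolean constraints~\cite{dC20}.

We use integer parameters
\[
d\ge2,\qquad h=3^d,\qquad\beta\ge h^2,\qquad R=h\beta,\qquad s\ge2^{18}R .
\]
Our instances are labeled rooted trees, and solutions are sets of leaves. The only solution of a leaf is the set containing it. A solution of an \emph{or-node} is a solution of one child, and a solution of an \emph{and-node} is a union of one solution of each child. A \emph{block} is an or-node whose children are leaves.

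The \emph{gadget} $T_0$ is an and-node over $\beta$ blocks of $s$ leaves each. We call these the \emph{main} blocks and leaves. The gadget $T_j$ is a complete ternary tree of height $h$ whose $3^h$ leaves are replaced by copies of $T_{j-1}$, its \emph{subgadgets}. Each node of height $l\ge1$ in this ternary tree also carries $2(h-l)$ \emph{padding} blocks of three leaves each. A \emph{local choice} in $T_j$ consists of such a node $u$, called the \emph{fork}, one leaf from each padding block of $u$, and one subgadget below each of the three children of $u$ in the ternary tree. A solution of $T_j$ consists of the padding leaves of a local choice and one solution of each of its three subgadgets. All these rules are expressed by one MSO formula over a fixed set of labels: it guesses the used nodes and the forks, and checks a condition at each node.

There are $3^{h-l}\cdot27^{l-1}\cdot9^{h-l}=27^{h-1}$ local choices with a fork of height $l$, and so $Q=h\,27^{h-1}$ in total. A solution of $T_d$ determines its $(h-1)/2$ local choices, which we call its \emph{skeleton}. It has $R$ main leaves and at most $2R$ leaves altogether. Thus $T_d$ has $\Lambda=Q^{(h-1)/2}$ skeletons and $N=\Lambda s^R$ solutions. Since $|T_j|=3^h|T_{j-1}|+\Oh(h3^h)$, the size of $T_d$ is less than $m=C\,3^{hd}\beta s$ for an absolute constant $C$. Put
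\[
\mu=3^{1-h},\qquad Z=\sqrt{N\mu^dh^{-\lfloor d/2\rfloor}} .
\]
We have $\mu\le h^{-\lfloor d/2\rfloor}$ and $\Lambda\mu^{-d-1}\le9^{h^2}3^{h^2}\le s^\beta$, and therefore
\begin{equation}
\label{eq:Z}
\Lambda s^{(R-\beta)/2}\le Z<N .
\end{equation}
For a set $a$ of leaves, let $E(a)$ be the number of solutions of $T_d$ that contain $a$.

\begin{lemma}
\label{lem:halves}
If a solution $S$ of $T_d$ is the disjoint union of $a$ and $b$, then $\min\{E(a),E(b)\}\le Z$.
\end{lemma}
\begin{proof}
Let $a$ contain $R/2+\eta$ main leaves. Then $E(b)\le\Lambda s^{R/2+\eta}$ and $E(a)\le\Lambda s^{R/2-\eta}$. By~\eqref{eq:Z} we may assume that $|\eta|<\beta/2$.

Call a gadget \emph{shared} if both $a$ and $b$ meet it. Let $\gamma$ be a copy of $T_j$, $j\ge1$, that is used by $S$. Call $\gamma$ \emph{lopsided} if one of $a,b$ meets exactly one of its subgadgets and the other meets three. Let $q_\gamma(a)$ be the number of local choices in $\gamma$ that include all of its subgadgets met by $a$ and all of its own padding leaves in $a$. Put $r_\gamma=q_\gamma(a)q_\gamma(b)/Q$. In a used copy of $T_0$, the numbers of completions of $a$ and of $b$ have product $s^\beta$. By induction on the gadgets,
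\[
E(a)E(b)=N\prod_\gamma r_\gamma .
\]

We claim that $r_\gamma\le1$, that $r_\gamma\le\mu$ if $\gamma$ has a shared subgadget, and that $r_\gamma\le\mu/h$ if in addition $\gamma$ is not lopsided. Let the fork of $S$ in $\gamma$ have height $l$, and let $\lambda=3^{l-1}\le1/\mu$. One of the two sets, say $b$, meets at least two subgadgets and so determines the fork.

Suppose first that $a$ also meets at least two subgadgets, or contains a padding leaf of the fork. Then $a$ determines the fork too. If $i$ subgadgets are shared, then $q_\gamma(a)q_\gamma(b)=\lambda^{3-i}9^{h-l}$, so $r_\gamma=\lambda^{1-i}\mu/h$, as required. Otherwise all the chosen padding leaves of the fork belong to $b$. If $a$ meets no subgadget, then none is shared, $q_\gamma(a)=Q$ and $q_\gamma(b)=1$. If $a$ meets one, then $q_\gamma(a)=h\,9^{h-1}=\mu Q$. In that case either no subgadget is shared and $q_\gamma(b)=\lambda$, or $\gamma$ is lopsided and $q_\gamma(b)=1$. This proves the claim.

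Since $h$ is odd, $R/2+\eta$ is not a multiple of $\beta$, so some copy $\gamma_0$ of $T_0$ is shared. Let $\gamma_j$ be the copy of $T_j$ that contains it. Each of $\gamma_1,\dots,\gamma_d$ has a shared subgadget. If some other gadget has one too, then $E(a)E(b)\le N\mu^{d+1}\le Z^2$, and we are done.

Otherwise, suppose that $\gamma_{j+1}$ is lopsided, where $1\le j<d$. Then $\gamma_j$ is its only shared subgadget. The main leaves of $S$ outside $\gamma_j$ are thus partitioned among unshared copies of gadgets $T_i$ with $i\ge j$, each of which contributes a multiple of $3^j\beta$ main leaves to $a$. Hence $a$ has exactly $3^j\beta/2+\eta$ main leaves in $\gamma_j$. This is strictly between one third and two thirds of $3^j\beta$, so $\gamma_j$ is not lopsided. It follows that at least $\lfloor d/2\rfloor$ of $\gamma_1,\dots,\gamma_d$ are not lopsided, and again $E(a)E(b)\le Z^2$.
\end{proof}

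\begin{lemma}
\label{lem:costs}
There are nonnegative integer costs on the leaves of $T_d$, a number $\tau$, and a family $\mathcal T$ of at least $N/(12RZ)$ solutions of cost $\tau$ with the following property. If $b\subseteq S\in\mathcal T$ and $E(b)\le Z$, then at most $2R+2$ solutions of cost $\tau$ contain $b$.
\end{lemma}
\begin{proof}
Let $p=\lceil2Z\rceil\le3Z$, and choose the costs independently and uniformly from $\{0,\dots,p-1\}$. We identify solutions with their incidence vectors. Any $j+1$ affinely independent solutions have equal costs with probability at most $p^{-j}$.

Fix a solution $S$ and a set $b\subseteq S$ with $E(b)\le Z$. Let $X$ be the family of solutions of cost $c(S)$ that contain $b$. We show that $|X|>2R+2$ with probability at most $2^{-2R-1}$. All solutions containing $b$ have the same number $f$ of main leaves outside $b$. If $f<R/4$, then by~\eqref{eq:Z} and $\beta\le R/9$, the probability that $X\ne\{S\}$ is at most $\Lambda s^{R/4}/p\le s^{-R/6}\le2^{-3R}$.

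Now let $f\ge R/4$. The probability that $X$ has affine dimension at least $2R+2$ is at most $(Z/p)^{2R+2}\le2^{-2R-2}$. If its dimension is smaller and $|X|>2R+2$, then $X$ contains affinely independent solutions $S,S_1,\dots,S_j$, with $1\le j\le2R+1$, whose affine hull contains a further solution. One of these $j+1$ sets must be contained in the union of the others. Indeed, if each had a leaf of its own, the coefficients of any $0/1$-vector in their affine hull would be $0$ or $1$ and would sum to $1$.

To count such tuples, draw $S_1,\dots,S_j$ independently and uniformly from the solutions containing $b$, and condition on their skeletons. Their leaves in the main blocks that do not meet $b$ are then independent and uniform. So any given one of $S,S_1,\dots,S_j$ is covered by the others with probability at most $(j/s)^f\le2^{-4R}$. There are therefore at most $(j+1)2^{-4R}Z^j$ such tuples, and the probability that an affinely independent one lies in $X$ is at most $\sum_{j\ge1}(j+1)2^{-4R-j}=3\cdot2^{-4R}$. This proves the bound of $2^{-2R-1}$.

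By a union bound over the at most $2^{2R}$ sets $b$, each $S$ has the required property, with $c(S)$ in place of $\tau$, with probability at least $1/2$. For some choice of costs, at least $N/2$ solutions have it. Their costs take at most $2Rp\le6RZ$ values, and we let $\tau$ be the most frequent one.
\end{proof}

\begin{theorem}
\label{thm:lower}
There are a LinCMS problem on labeled trees and constants $\varepsilon>0$ and $x_0$ with the following property. For all $n$ and $k$ with $x_0n\le k\le n^{\log n}$ there is an instance of size at most $n$ that has a unique set of $k$ best solutions, such that every circuit representing this set has at least
\[
\sqrt{nk}\cdot2^{\varepsilon(\log\log(k/n))^2}
\]
gates.
\end{theorem}
\begin{proof}
Let $x=k/n$ and $\beta=h^2$. Choose $d$ as large as possible such that $N/m\le x$ when $s=2^{18}R$. Then $\log x=\Theta(d\,27^d)$, so $d=\Theta(\log\log x)$. Next, increase $s$ as far as possible subject to $N/m\le x$. One increment multiplies $N/m$ by $(1+1/s)^{R-1}\le2$, so we end with $N/m\ge x/2$ and $s=2^{\Oh(d)}$. Also $\log m=\Oh(d\,3^d)=o(\sqrt{\log x})$, while $\sqrt{\log x}\le\log n$. Hence $m\le n/2$ if $x_0$ is large enough.

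The instance is an or-node over $\lfloor n/(2m)\rfloor$ copies of $T_d$, each with the costs of Lemma~\ref{lem:costs}, and one further subtree whose leaves have cost zero. The copies have at most $k/2$ solutions in total. We give the further subtree so many solutions that exactly $k$ solutions of the instance have cost at most $\tau$. Size $\Oh(\log k)$ suffices for this, because $\Oh(1)$ new nodes can double the number of solutions or increase it by one.

Consider a circuit for these $k$ solutions. Let $S$ belong to the family $\mathcal T$ of one of the copies, and fix a derivation of $S$. Call a part $a\subseteq S$ \emph{large} if $E(S\setminus a)>Z$, counting within that copy. By~\eqref{eq:Z}, the part $S$ at the root is large. The part at an input gate is not, since there $E(S\setminus a)\le\Lambda s\le Z$. So the derivation has a product gate whose part $a_1\cup a_2$ is large while the parts $a_1,a_2$ at its children are not. We charge $S$ to this gate. With $a_3=S\setminus(a_1\cup a_2)$, Lemma~\ref{lem:halves} shows that $E(S\setminus a_i)\le Z$ also holds for $i=3$. The sets $a_1$ and $a_2$ are nonempty. Hence each $S\setminus a_i$ is nonempty, and every solution containing it lies in the same copy as $S$.

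Suppose that $S'$, with parts $a_1',a_2',a_3'$, is charged to the same gate. For each $i$, exchanging $a_i$ and $a_i'$ between the two derivations produces two members of the represented family. Their costs are at most $\tau$ and sum to $2\tau$, so both equal $\tau$. By Lemma~\ref{lem:costs}, there are at most $2R+2$ possibilities for each $a_i'$. Thus no gate is charged more than $(2R+2)^3$ times, and the number of gates is at least
\[
\frac{n}{4m}\cdot\frac{N}{12RZ(2R+2)^3}
=\Omega\Bigl(\frac{n}{mR^4}\sqrt{N\mu^{-d}h^{\lfloor d/2\rfloor}}\Bigr)
=\Omega\Bigl(\sqrt{nk}\cdot\frac{3^{d\lfloor d/2\rfloor/2}}{s^5}\Bigr).
\]
Here we used $\mu^{-d}=m/(CRs)$, $N\ge mx/2$ and $R\le s$. Since $s=2^{\Oh(d)}$, the last fraction is $2^{\Omega(d^2)}$.
\end{proof}

The exponent $1/2$ remains optimal for much larger $k$. If we fix $d=2$ and maximize $\beta$ instead of $d$, then $s$ and $m$ are polynomial in $\log x$. The same proof then gives the lower bound $\sqrt{nk}/\log^{\Oh(1)}x$ for all $x_0n\le k\le2^{n^{\varepsilon}}$, for a sufficiently small constant $\varepsilon>0$.

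\end{document}
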